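\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\hO}{\hat{O}}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\Table}{\mathsf{Table}}
\newcommand{\Single}{\mathsf{Single}}
\newcommand{\Batch}{\mathsf{Batch}}
\newcommand{\near}{\mathsf{near}}

\title{Faster Constant-Factor Approximation for RNA Folding Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

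\begin{document}
\maketitle

\begin{abstract}
The folding distance of a string is the smallest number of characters left unpaired by a non-crossing matching of complementary characters. It is the minimization form of RNA Folding, and it contains the insertion--deletion distance of two strings as a special case. Edit distance has constant-factor approximations in near-linear time. For the folding distance, the known subquadratic algorithms either lose a polynomial factor or need a nearly linear distance, such as $n^{0.99}$, and then take $\tO(n^{1.97})$ time (Das, Kociumaka, Saha, ICALP'22).

We show that, for every constant $\epsilon>0$, the folding distance $d\ge 1$ of a length-$n$ string over any alphabet can be approximated within a constant factor in time
\[O\bigl(n^{\epsilon}\cdot d\cdot (n/d)^{\omega}\bigr),\]
where $\omega<2.372$ is the matrix multiplication exponent. The algorithm is randomized. It is truly subquadratic for all $d\ge n^{0.272}$, and it takes $O(n^{1.014})$ time for $d\ge n^{0.99}$. Without fast matrix multiplication, it takes $O(n^{3+\epsilon}/d^2)$ time, which is truly subquadratic as soon as $d$ is polynomially larger than $\sqrt n$. A subquadratic algorithm for the smallest distances remains open.
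\end{abstract}

\section{Introduction}

In the RNA Folding problem~\cite{NJ80}, every character has a complement, and the task is to pair up complementary characters of a string $x$ so that no two pairs cross. The \emph{folding distance} $\fold(x)$ is the minimum number of characters that stay unpaired. The same quantity is studied in group theory as the cancellation norm of a free group~\cite{BGKM16}. It generalizes the insertion--deletion distance of strings $u$ and $v$: give each letter a new complement, and let $x$ be $u$ followed by the reverse complement of $v$.

A textbook dynamic program computes $d=\fold(x)$ in $O(n^3)$ time. For a fixed alphabet, fast matrix multiplication improves this to $\tO(n^{(3+\omega)/2})$~\cite{BGSW19,CDXZ22}, and there are conditional lower bounds from clique detection~\cite{ABV15}. The known approximation schemes take at least quadratic time. Saha~\cite{Sah17} obtains additive error $\epsilon n$ in $\tO(n^2/\epsilon)$ time. For a fixed alphabet, Kociumaka and Saha~\cite{KS} reduce this to $\tO(n^2/\epsilon^{0.825})$, and they give a $(1+\epsilon)$-approximation in $\tO(n^{2.491}/\epsilon^2)$ time.

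Das, Kociumaka, and Saha~\cite{DKS22} were the first to go below quadratic time. They gave an $s$-approximation in $O(n+(n/s)^3)$ time, which is subquadratic for $s\gg n^{1/3}$. They also noted that their algorithm for Dyck edit distance approximates the folding distance within a constant factor in $\tO(n^{1.97})$ time if $d$ is large, for instance above $n^{0.99}$. Smaller distances were left open.

Much more is known for related measures. Chakraborty, Das, Goldenberg, Kouck\'y, and Saks~\cite{CDGKS18} approximated edit distance within a constant factor in truly subquadratic time. Kouck\'y and Saks~\cite{KS20} and Brakensiek and Rubinstein~\cite{BR20} reached time $n^{1+\epsilon}$ for distances above $n^{1-\delta(\epsilon)}$, and Andoni and Nosatzki~\cite{AN20} removed this restriction. A recent preprint announces an almost-linear approximation scheme~\cite{OAI26a}. Tree edit distance now has a polylogarithmic approximation in $n^{1+\epsilon}$ time~\cite{HKNS26}. In these problems, the input tells us which of the two objects each character belongs to. In RNA Folding, we do not even know whether a character is paired to its left or to its right.

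\paragraph*{Contributions.}
We give a constant-factor approximation whose running time is $O(n^{\omega+\epsilon}/d^{\omega-1})$ (Theorem~\ref{thm:main}). Up to the factor $n^\epsilon$, this is the cost of $d$ matrix products of dimension $n/d$. The approximation factor depends only on $\epsilon$, and $d$ need not be known in advance.
\begin{itemize}
\item \textbf{Subquadratic time for a wide range of distances.}
The running time is truly subquadratic whenever $d\ge n^{(\omega-2)/(\omega-1)+\Omega(1)}$. With $\omega<2.372$~\cite{VXXZ24}, this covers all $d\ge n^{0.272}$. The recently announced bound $\omega\le 9/4$~\cite{OAI26b} would move the threshold to $n^{1/5}$, and $\omega=2$ would cover every polynomial distance.
\item \textbf{Near-linear time for large distances.}
For $d\ge n^{1-\delta}$, the running time is $O(n^{1+(\omega-1)\delta+\epsilon})$. At $d\ge n^{0.99}$, this lowers the exponent $1.97$ of~\cite{DKS22} to $1.014$. It also extends the results of~\cite{KS20,BR20} from edit distance to RNA Folding.
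\item \textbf{A combinatorial algorithm.}
With naive matrix products, the running time is $O(n^{3+\epsilon}/d^2)$. The combinatorial algorithm of~\cite{Sah17} needs $\tO(n^3/d)$ time to achieve a constant factor.
\end{itemize}

\paragraph*{Discussion and Open Problems.}
Our result does not settle the question of~\cite{DKS22} in full: for $d$ below $n^{(\omega-2)/(\omega-1)}$, the algorithm is not subquadratic. Matrix multiplication is used in a single place, to join the foldings of adjacent substrings in Section~\ref{sec:dp}. It would be interesting to avoid it, even with an $O(n^{2+\epsilon})$-time algorithm for small distances. Our approximation factor grows very quickly with $1/\epsilon$, and we have not tried to optimize it.

\subsection{Technical Overview}

We solve a pattern matching problem: given $x$, $y$, and a precision $g$, estimate the distance $\fold(x\rev{u})$ between $x$ and every substring $u$ of $y$, up to a constant factor and additive error $O(g)$. For strings of length $\ell$, the goal is time about $\ell^\omega/g^{\omega-1}$. Cutting both strings into $\gamma$ blocks creates $\gamma^2$ subproblems of length $\ell/\gamma$ and precision $g/\gamma$. Each is only $\gamma$ times cheaper, so we can afford to solve about a $1/\gamma$ fraction of them.

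\paragraph*{Window decomposition.}
The first difficulty is that cuts cannot be prescribed. An optimal matching may fold a long substring of $x$ onto itself at almost no cost, and it cannot be cut inside that substring. Allowing arbitrary endpoints would square the number of subproblems.

We distinguish two cases. If many characters of a substring of $x$ are paired with $y$, then a few random positions include usable cuts near both ends. Otherwise, the substring is close to a much shorter string. We record such shortenings as edges of a graph on positions, keep only a \emph{spanner} of this graph, and insert the short strings on the spanner edges into $x$, each followed by its reverse complement. The insertions preserve all distances. Every shortenable substring is now close to a product of $O(1)$ much shorter substrings, to which the same case distinction applies. After a constant number of rounds, we obtain a small family of substrings, called \emph{probes}, that suffices for every matching.

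\paragraph*{Sampling in a batch.}
To avoid most subproblems, we process many patterns and texts together and use the dense--sparse dichotomy of~\cite{BEGHS21,CDGKS18}. A probe that is close to few texts identifies a short list of candidates. A probe that is close to many texts is close to a randomly sampled one, so it can be replaced by a substring of that text. Work on sampled texts is shared by all patterns.

The second difficulty is that the optimal matching may skip almost all of the pattern, so a random probe is unlikely to be one that it uses. We therefore rewrite the pattern into a nearby string, called a \emph{surrogate}, that consists of shared and private pieces. Surrogates play a similar role in the approximation of Fr\'echet distance by Cheng, Huang, and Zhang~\cite{CHZ25}. In each round, either a random private probe identifies the text we are looking for, or the optimal matching certifies that there is a surrogate with a polynomially smaller private part. A shortest-path computation finds such a surrogate without knowing the text.

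\paragraph*{Bootstrapping.}
The batch algorithm needs an algorithm for single instances to check its candidates. Conversely, a single instance reduces to batches of shorter instances. Alternating the two reductions with growing batch sizes reaches length $n$ after $O(1/\epsilon)$ stages.

\section{Preliminaries}

The alphabet has a fixed-point-free involution $a\mapsto\rev a$. Characters can be compared and complemented in constant time. The reverse complement of a string $x$ is denoted by $\rev x$, and the empty string by $\varnothing$. A \emph{matching} of $x$ is a non-crossing set of disjoint pairs of complementary characters, and its \emph{cost} is the number of unpaired characters. Thus, $\fold(x)$ is the minimum cost of a matching. We set
\[\Delta(x,y)=\fold(x\rev y),\]
and we write $x\equiv y$ if $\Delta(x,y)=0$.

\begin{fact}\label{fct:metric}
The function $\Delta$ is a pseudometric. Moreover, $x\rev x\equiv\varnothing$, $\Delta(\rev x,\rev y)=\Delta(x,y)$, and $\Delta(xx',yy')\le\Delta(x,y)+\Delta(x',y')$.
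\end{fact}
\begin{proof}
The triangle inequality is proved in~\cite[Section 6]{DKS22}. Directly from the definition, $\fold$ is subadditive and invariant under reverse complement and cyclic rotation. These properties give the other claims. For example, $\fold(xx'\,\rev{y'}\,\rev y)=\fold(\rev y\,xx'\,\rev{y'})\le\Delta(x,y)+\Delta(x',y')$.
\end{proof}

The \emph{positions} of $x$ are the integers in $[0\dd|x|]$. For $i\le j$, the \emph{fragment} $x(i\dd j]$ is $x[i+1]\cdots x[j]$. Fragments may also run backwards: for $i>j$, we set $x(i\dd j]=\rev{x(j\dd i]}$. Then $x(i\dd j]\,x(j\dd k]\equiv x(i\dd k]$ for all $i,j,k$. Hence,
\[D_x(i,j)=\fold(x(i\dd j])\]
is a pseudometric on positions, and $D_x(i,j)\le|i-j|$. The \emph{$s$-windows} of $x$ are its forward fragments of length $2s$ that start at multiples of $s$, truncated at the end of $x$. Every fragment of length at most $s$ lies in an $s$-window.

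\begin{definition}
A \emph{chain} in $(x,y)$ is a sequence of pairs, each consisting of a position of $x$ and a position of $y$. Each step from $(p,q)$ to $(p',q')$ is designated as
\begin{itemize}
\item a \emph{link}, with cost $\Delta(x(p\dd p'],y(q\dd q'])$, or
\item a \emph{skip}, with cost $D_x(p,p')+D_y(q,q')$.
\end{itemize}
The cost of a chain is the sum of the costs of its steps.
\end{definition}

By Fact~\ref{fct:metric}, every chain from $(p,q)$ to $(p',q')$ costs at least $\Delta(x(p\dd p'],y(q\dd q'])$.

Consider a matching of $x\rev y$. A \emph{bridge} is a pair with one character in $x$ and one in $\rev y$. The $t$th bridge comes from equal characters $x[p_t]=y[q_t]$, where $p_t$ and $q_t$ both increase with $t$. No other pair encloses an end of a bridge. Therefore, we may \emph{cut} both strings just before or just after any set of bridges. This splits the matching into matchings for the resulting pairs of fragments, with the same total cost. A part without bridges matches each of its two fragments internally.

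\begin{lemma}\label{lem:split}
Let $x=x_1\cdots x_a$ and $y=y_1\cdots y_b$. There is a chain from $(0,0)$ to $(|x|,|y|)$ with at most $2(a+b)+1$ steps and cost at most $\Delta(x,y)$. It is non-decreasing in both coordinates, and each of its links lies within one $x_i$ and one $y_j$.
\end{lemma}
\begin{proof}
Group the bridges of an optimal matching by the pair $(x_i,y_j)$ that they connect. There are at most $a+b$ groups, each consisting of consecutive bridges. Cut before and after every group. The groups give links, and the remaining parts give skips.
\end{proof}

\paragraph*{Estimates.}
A \emph{precision} is a power of two $g$, possibly smaller than $1$. Let $\hat g=\max(1,g)$. The \emph{$g$-grid} consists of the positions divisible by $\hat g$. When the precision is clear, $\rd{i}$ denotes the last grid position at or before $i$. Note that $i-\rd i\le g$. A \emph{$g$-estimate} of a number $a$ is a number between $a$ and $O(a+g)$, where the hidden constant is a known constant of the algorithm.

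The problem $\Match(x,y,g)$ asks for $g$-estimates of $\Delta(x,y(i\dd j])$ for all grid positions $i,j$ of $y$. We call $x$ the \emph{pattern} and $y$ the \emph{text}. Estimates for other positions follow by rounding and adding $2g$. The special case $\Table(y,g)=\Match(\varnothing,y,g)$ estimates $D_y$.

We use two standard tools. From now on, $\omega\in[2,3]$ is any constant such that $m\times m$ matrices can be multiplied in $O(m^\omega)$ operations. The difference from the true exponent is absorbed by $\epsilon$.

\begin{fact}[\cite{TZ05,BS07,RTZ05}]\label{fct:spanner}
Let $\delta>0$ be a constant. Given a weighted undirected graph with $a$ vertices and $b$ edges, one can deterministically compute the following in $\tO((a+b)a^\delta)$ time: a subgraph with $O(a^{1+\delta})$ edges that preserves all distances up to a constant factor (a \emph{spanner}), and an oracle that returns constant-factor upper approximations of distances in $O(1)$ time.
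\end{fact}

\begin{fact}[\cite{Zwi02}]\label{fct:zwick}
The $(\min,+)$-product of two $m\times m$ matrices with entries in $[0\dd W]$ can be approximated from above, entrywise within a factor $1+1/Q$, in $\tO(Qm^\omega\log W)$ time.
\end{fact}

For $\omega=3$, we replace Fact~\ref{fct:zwick} by the naive product, and the whole algorithm is combinatorial.

\section{Constant-Factor Approximation of the Folding Distance}

This section proves our main result.

\begin{theorem}\label{thm:main}
For every constant $\epsilon>0$, there are a constant $C$ and a randomized algorithm with the following guarantee. Given a string $x$ of length $n$ with $d=\fold(x)\ge1$, with high probability it takes $O(n^{\omega+\epsilon}/d^{\omega-1})$ time and outputs a value $v$ with $d\le v\le Cd$. The case $d=0$ is detected in $O(n)$ time.
\end{theorem}

We derive it from a version with additive error.

\begin{theorem}\label{thm:additive}
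For every constant $\epsilon>0$, there are a constant $\alpha$ and a randomized algorithm that, given a string $x$ of length $n$ and a precision $g\in[1/n,n]$, takes $O(n^{\omega+\epsilon}/g^{\omega-1})$ time and with high probability outputs a value $v$ with $\fold(x)\le v\le\alpha(\fold(x)+g)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:additive}]
We test whether $d=0$ by cancelling adjacent complementary characters with a stack. Otherwise, we start with the largest precision $g\le n$ and halve it until the output satisfies $v\ge2\alpha g$. At that point $d\ge g$, so $v\le2\alpha d$. The condition holds as soon as $g\le d/(2\alpha)$, so the last precision is $\Omega(d)$. The running times form a geometric series.
\end{proof}

It remains to prove Theorem~\ref{thm:additive}. We may assume that $\epsilon\le1$ and that $n$ is sufficiently large.

\paragraph*{Parameters.}
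Let $J=\lceil25/\epsilon\rceil$, let $\gamma$ be the smallest power of two that is at least $n^{1/J^2}$, and set
\[\Lambda=\gamma^{4J},\qquad Z=\gamma^{1/(8J^2)}.\]
Let $K$ be the smallest power of two that is at least $n^\kappa$, where $\kappa>0$ is a small constant.

Constants hidden by $O(\cdot)$ may depend on $\epsilon$ and $\kappa$. The notation $\hO(\cdot)$ hides a factor $K^{C'}$, where $C'$ depends on $\epsilon$ but \emph{not} on $\kappa$. In particular, it absorbs all constant and polylogarithmic factors. Only finitely many exponents $C'$ occur below, and we choose $\kappa$ last, so that each of these factors is at most $\gamma$.

The recursion will have constant depth. Thus, all strings have length at most $n^4$, and all precisions are at least $n^{-O(1)}$. We use Fact~\ref{fct:spanner} with $\delta=\kappa^2/10$, so that $a^\delta\le n^{\kappa^2}$ in all applications. Every recursive call uses fresh randomness. The analysis involves polynomially many random events, each failing with probability $e^{-\Omega(K)}$, and we assume that none of them fails.

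\paragraph*{Units.}
An \emph{$(\ell,g)$-instance} of $\Match$ has strings of length at most $\ell$ and precision $g\le\ell$, where $\ell\ge1$ is a power of two. We measure the time spent on it in \emph{units} of
\[U(\ell,g)=\Lambda^5\cdot\ell^\omega/g^{\omega-1}.\]
For $1\le a\le\Lambda$ and $h=g/a$, we have
\begin{equation}\label{eq:unit}
U(\ell/a,h)=U(\ell,g)/a\qquad\text{and}\qquad a^2(\ell/\hat h)^\omega\le U(\ell,g).
\end{equation}
The inequality follows from $\hat h\ge\hat g/a$ and $\hat g^{\,\omega}\ge g^{\omega-1}$.

\begin{definition}
The statement $\Single(L,S)$ says that every $(\ell,g)$-instance with $\ell\le L$ can be solved in $O(S)$ units. The statement $\Batch(L,N,P)$ says that, for every $\ell\le L$ and $g\le \ell$, given $N$ patterns and $N$ texts of length at most $\ell$, the $N^2$ resulting $(\ell,g)$-instances can be solved in $O(N^2P)$ units in total.
\end{definition}

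An instance with $\ell\le\Lambda$ can be solved exactly by running the cubic algorithm for every fragment of the text. This takes $O(\Lambda^5)$ time, which is $O(1)$ units. It is the base case of all our recursions.

\subsection{Window Decomposition}\label{sec:window}

In this subsection and the next, we fix a power of two $\lambda\ge1$ and a precision $h\le\lambda$. A \emph{probe} is a designated fragment together with a \emph{scale} $s$ that is at least its length. The \emph{volume} of a set of probes is the sum of their scales. A chain is \emph{admissible} if, in each of its links, the first fragment is a probe and the second fragment is no longer than the scale of that probe.

\begin{lemma}\label{lem:extend}
Assume $\Single(2\lambda,S)$. Given a non-empty string $T$ with $|T|\le\lambda$, in time $\hO(S|T|/\lambda)\cdot U(\lambda,h)$ one can construct a string $T^+$, called its \emph{extension}, and then draw a random set of probes in $T^+$, such that the following holds.
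\begin{enumerate}
\item The string $T$ is a prefix of $T^+$, and $T^+\equiv\varnothing$. The length of $T^+$ and the volume of the probes are $\hO(|T|)$. The scales come from a fixed set of $O(1)$ powers of two in $[\hat h,\lambda]$.
\item Let $W^+$ be the extension of a string $W$, possibly $W=T$, and suppose that $W^+$ does not depend on the draw of the probes. For all positions $p,p'$ of $T$ and $q,q'$ of $W$, there is an admissible chain in $(T^+,W^+)$ from $(p,q)$ to $(p',q')$ with $O(1)$ steps and cost $O(\Delta(T(p\dd p'],W(q\dd q'])+h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_r=\lambda/K^r$, and let $R\ge0$ be the first index with $s_R\le K^2\hat h$. Note that $R\le4/\kappa$. We construct strings $T=T_0,T_1,\ldots,T_R$ and set
\[T^+=T_0\rev{T_0}\;T_1\rev{T_1}\cdots T_R\rev{T_R}.\]
When discussing an index $r<R$, we write $s=s_r$ and $v=s/K^2$, so that $s_{r+1}=Kv$. The positions of $T_r$ divisible by $v$ are its \emph{marks}. If $|T_r|<v$, we set $T_{r+1}=T_r$ and create no probes in $T_r$. The next two paragraphs deal with the case $|T_r|\ge v$.

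\paragraph*{Shortening a fragment.}
Consider marks $a<b$ with $b-a\le s$ and a power of two $c\in[h,4s]$. We describe a procedure that either fails or returns a string $z$ with
\[|z|=O(v)\qquad\text{and}\qquad\Delta(T_r(a\dd b],z)=O(c).\]
It does not fail if some string $z^*$ satisfies $|z^*|\le3v$ and $\Delta(T_r(a\dd b],z^*)\le c$.

As preprocessing, for every power of two $\sigma\in[1,s]$, we solve $\Table$ with precision $\sigma h/\lambda$ on all $\sigma$-windows of $T_r$. The procedure builds a directed graph on the positions of $T_r$ within distance $s$ of $[a\dd b]$, with three kinds of edges:
\begin{itemize}
\item a \emph{keeping} edge of weight $c/v$ from each position $i$ to $i+1$;
\item edges of weight $1$ in both directions between $i$ and $i+1$;
\item an edge for each table entry, weighted by that entry.
\end{itemize}
Given a path from $a$ to $b$ of weight $w$, let $z$ consist of the characters on its keeping edges. Then $|z|\le wv/c$, and $\Delta(T_r(a\dd b],z)\le w$ by Fact~\ref{fct:metric}.

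Suppose that $z^*$ exists, and take an optimal matching between the fragment and $z^*$. Keeping the characters in its bridges has weight at most $3c$. The gaps around these characters have total folding distance at most $c$. We cross a non-empty gap $(i\dd j]$ using the table for the smallest $\sigma\ge j-i$, and we reach the grid of that table along unit-weight edges. This has weight $O(D_{T_r}(i,j)+(j-i)h/\lambda)$. The whole path has weight $O(c+sh/\lambda)=O(c)$. The procedure therefore computes a shortest path and fails if its weight exceeds this bound.

\paragraph*{Constructing $T_{r+1}$.}
For each $c$, let $H_c$ be the unweighted graph on the marks whose edges are the pairs on which the procedure succeeds. We compute a spanner of $H_c$. For each spanner edge $\{a,b\}$ with $a<b$ and returned string $z$, we insert $z\rev z$ at position $a$. The string $T_{r+1}$ is the result of all these insertions, over all $c$.

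Each spanner has $O(n^{\kappa^2}|T_r|/v)$ edges, so $|T_{r+1}|=O(n^{\kappa^2}\log n)\cdot|T_r|$. Since $R\le4/\kappa$, we obtain $|T^+|=\hO(|T|)$. We view positions of each $T_r$ as positions of $T^+$, and we write $D=D_{T^+}$. A position of $T_r$ is at $D$-distance $0$ from its copies in $T_{r+1}$. The string $z$ inserted for $\{a,b\}$ starts at $D$-distance $0$ from $a$ and ends at $D$-distance $O(c)$ from $b$.

\paragraph*{Probes.}
For $r<R$ with $|T_r|\ge v$, we make each position of $T_r$ a \emph{hub} independently with probability $\min(1,K/v)$. Every fragment of $T_r$ of length at most $s_r$ between two hubs is a probe of scale $s_r$. By the Chernoff bound, any $s_r$ consecutive positions contain $O(K^3)$ hubs. As $|T_r|\ge s_r/K^2$, these probes have volume $\hO(|T_r|)$.

In $T_R$, every non-empty fragment of length at most $s_R$ between two positions of its $h$-grid is a probe of scale $s_R$. These probes have volume $\hO(|T_R|)$ because $s_R\le K^2\hat h$. This proves the first assertion.

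\paragraph*{Running time.}
Fix $r<R$ with $|T_r|\ge v$. For each $\sigma$, we compute $\hO(|T|/\sigma)$ tables, each in time $O(S)\cdot U(2\sigma,\sigma h/\lambda)=O(S\sigma/\lambda)\cdot U(\lambda,h)$. Each table has $O(\min(\sigma,\lambda/h)^2)$ entries, so each shortest-path computation takes $\tO(s\lambda/h)$ time. There are $\hO(|T|/s)$ such computations. As $\omega\ge2$, all of this is within the claimed bound.

\paragraph*{Existence of the chain.}
We prove the following by downward induction on $r$. For fragments $x$ of $T_r$ and $y$ of $W_r$, both of length at most $s_r$, there is an admissible chain from their starts to their ends with $O(1)$ steps and cost $O(\Delta(x,y)+h)$. The constants grow with $R-r$, which is bounded. The case $r=0$ is the second assertion.

For $r=R$, round the endpoints of $x$ to the grid. If the rounded endpoints differ, they delimit a probe, and we use one link between two skips of cost at most $h$. If they coincide, then $|x|\le h$, and a single skip costs at most $\Delta(x,y)+2h$.

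Let $r<R$, and fix an optimal matching of $x\rev y$ independently of the hubs. Suppose that it has at least $2v$ bridges. Except with probability $2e^{-K}$, one of the first $v$ bridges and one of the last $v$ bridges are immediately followed, in $x$, by a hub. We cut after these two bridges. The middle part is an admissible link, and each outer part has at most $v$ bridges. If the matching has fewer than $2v$ bridges, at most one cut splits it into parts with at most $v$ bridges each.

It remains to handle a pair of fragments $(x,y)$ with a matching of cost $e\le2s$ and at most $v$ bridges. Let $c$ be the smallest power of two that is at least $\max(e,h)$. Both fragments are within distance $c$ of the string of length at most $v$ spelled by the bridges.

We claim that there is a sequence of $O(1)$ fragments of $T_{r+1}$, each of length at most $s_{r+1}$, that leads from the start of $x$ to its end, with jumps of $D$-distance $O(c)$ before, between, and after the fragments. By symmetry, let $x=T_r(p\dd p']$ with $p\le p'$. If $[p\dd p']$ contains no mark, then $x$ is itself a fragment of $T_{r+1}$ shorter than $v$. Otherwise, let $a$ and $b$ be the first and last marks in $[p\dd p']$. The fragments $T_r(p\dd a]$ and $T_r(b\dd p']$ are shorter than $v$ and remain fragments of $T_{r+1}$. Moreover,
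\[T_r(a\dd b]\equiv T_r(a\dd p]\;x\;T_r(p'\dd b]\]
is within distance $c$ of a string of length at most $3v$. So either $a=b$ or $\{a,b\}$ is an edge of $H_c$. The spanner thus has a path of $O(1)$ edges from $a$ to $b$. The strings inserted for these edges have length $O(v)\le s_{r+1}$. Traversing each of them in the appropriate direction completes the sequence.

Let $x^*$ be the concatenation of these fragments, and define $y^*$ in the same way. By Fact~\ref{fct:metric}, both $\Delta(x,x^*)$ and $\Delta(y,y^*)$ are $O(c)$, and hence $\Delta(x^*,y^*)=O(c)$. Lemma~\ref{lem:split} gives a chain in $(x^*,y^*)$ with $O(1)$ steps and cost $O(c)$. Each of its links joins a fragment of $T_{r+1}$ with a fragment of $W_{r+1}$, both of length at most $s_{r+1}$. We connect these links by skips in $(T^+,W^+)$. Each skip costs $O(c)$, because it differs from a skip in $(x^*,y^*)$ by $O(1)$ jumps. Applying the inductive hypothesis to every link finishes the proof.
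\end{proof}

We next apply the construction to longer strings. A \emph{presentation} of $x$ is a factorization $x=x_1\cdots x_k$ into non-empty \emph{segments}, where $x_i=B_i(a_i\dd b_i]$ is a fragment of a \emph{base} string $B_i$ of length at most $\lambda$. The \emph{plain} presentation cuts $x$ into \emph{blocks} of length $\lambda$, with the last one possibly shorter, and uses each block as its own base. For a presented string, we define
\[x^+=F_1\cdots F_k,\qquad\text{where}\qquad F_i=B_i(a_i\dd0]\;B_i^+\;B_i(0\dd a_i]\;x_i.\]
We call the strings $F_i$ the \emph{factors} of $x^+$. The probes of $x^+$ are those of the strings $B_i^+$.

Thus, $x^+$ arises by inserting a string equivalent to $\varnothing$ before each segment, and $x^+\equiv x$. Each position $i$ of $x$ has a natural \emph{image} $i^+$ in $x^+$, where segment boundaries map to factor boundaries. We have $x^+(i^+\dd j^+]\equiv x(i\dd j]$.

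\begin{corollary}\label{cor:chain}
Let $x$ and $y$ be presented with $O(k)$ segments each, where $k\ge1$, and suppose that $y^+$ does not depend on the draw of the probes of $x^+$. For all positions $i,j$ of $y$, there is an admissible chain in $(x^+,y^+)$ from $(0,i^+)$ to $(|x^+|,j^+)$ with $O(k)$ steps and cost $O(\Delta(x,y(i\dd j])+kh)$. Its skips are of two kinds:
\begin{itemize}
\item \emph{local} skips, which stay within one factor of each string;
\item \emph{long} skips, which run between images and span disjoint fragments of $x$ and disjoint fragments of $y$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:split} to $x$ and $y(i\dd j]$, factorized by their segments. Its skips become the long skips. Replace each of its links by the chain from Lemma~\ref{lem:extend}. Local skips of cost $0$ lead from the images into the extended bases and back.
\end{proof}

\subsection{Estimating the Costs of Links}

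To \emph{compare} a probe $z$ of scale $s$ with a string $Y$ means to solve $\Match(z,W,h)$ for every $s$-window $W$ of $Y$. This estimates the cost of every admissible link between $z$ and a fragment of $Y$.

\begin{lemma}\label{lem:compare}
Assume $\Batch(2\lambda,N,P)$, and let $V,V'\ge N\lambda$. Consider a set of probes of volume at most $V$ and a set of strings with $\sum_Y(|Y|+\lambda)\le V'$. All the probes can be compared with all the strings in time $O(PVV'/\lambda^2)\cdot U(\lambda,h)$.
\end{lemma}
\begin{proof}
For each of the $O(1)$ scales $s$, there are at most $V/s$ probes and $O(V'/s)$ windows. Both bounds are at least $N$. We split each list into groups of size $N$, padding with empty strings, and solve a batch for every pair of groups. This takes time $O(PVV'/s^2)\cdot U(s,h)$. Since $\omega\ge2$, the ratio $U(s,h)/s^2$ is non-decreasing in $s$.
\end{proof}

Let $X$ and $Y$ be strings of length $\hO(\ell)$, where $\ell\ge\lambda$. Suppose that the probes of $X$ have volume $\hO(\ell)$ and have all been compared with $Y$. The \emph{link graph} of $(X,Y)$ has a vertex for every pair of an $h$-grid position of $X$ and an $h$-grid position of $Y$. If the probe $X(p\dd p']$ received an estimate $e$ for the fragment $Y(q\dd q']$, then the graph has an undirected edge of weight $e+2h$ between $(\rd p,q)$ and $(\rd{p'},q')$.

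The weight of an edge is at least the distance between the two fragments that it spans. Conversely, rounding an admissible link of cost $e$ gives an edge of weight $O(e+h)$. A probe of scale $s$ contributes $O((|Y|/s+1)(s/\hat h)^2)$ edges, so the graph has size $\hO((\ell/\hat h)^2)$.

\begin{lemma}\label{lem:assemble}
Suppose that we are also given symmetric matrices $A_X\ge D_X$ and $A_Y\ge D_Y$ on the two grids. Define the \emph{price} of a chain as follows: each link pays its cost, each skip pays the two matrix entries at its rounded endpoints, and each step pays an additional $h$.

In $\hO((\ell/\hat h)^2)$ time, one can build a data structure that, given $q$ and $q'$, returns an upper bound on $\Delta(X,Y(q\dd q'])$ in $O(1)$ time. If some admissible chain from $(0,q)$ to $(|X|,q')$ has price $\pi$, then this bound is $O(\pi+h)$.
\end{lemma}
\begin{proof}
Compute a spanner of the complete graph with weights $A_X$, and add a copy of it to the link graph for every value of the second coordinate. Treat $A_Y$ symmetrically. The resulting graph still has size $\hO((\ell/\hat h)^2)$, and we build the distance oracle of Fact~\ref{fct:spanner} for it. The answer is the oracle's distance between $(0,\rd q)$ and $(\rd{|X|},\rd{q'})$, plus $3h$.

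Every path is a chain whose cost is at most its weight, so the answer is an upper bound. Rounding an admissible chain of price $\pi$ gives a path of weight $O(\pi)$.
\end{proof}

\subsection{Dynamic Program for a Single Instance}\label{sec:dp}

\begin{lemma}\label{lem:single}
Let $N\le\Lambda$ be a power of two, and let $S,P\ge1$. Then $\Single(L,S)$ and $\Batch(L,N,P)$ imply $\Single(LN/\gamma,\,\hO(NP+S))$.
\end{lemma}

Consider an $(\ell,g)$-instance $(x,y)$ with $\Lambda<\ell\le LN/\gamma$. Set $\lambda=\ell/N$ and $h=g/N$, and build $x^+$ and $y^+$ from the plain presentations. To apply Lemma~\ref{lem:assemble}, we need estimates for skips. For each $w\in\{x,y\}$, we compute a matrix $A$ on the $h$-grid of $w^+$ as follows.

\begin{enumerate}
\item Let $\sigma=\hO(\lambda)$ be a power of two that is at least $\lambda$ and at least the length of every factor. Solve $\Table$ with precision $h$ on all $\sigma$-windows of $w^+$. Their length is at most $\gamma\lambda\le L$. Initialize $A[p,q]$ to the minimum of $|p-q|$ and the table entries for $(p,q)$.
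\item Compare the probes of $w^+$ with $w^+$, and form the link graph of $(w^+,w^+)$. Round its weights and the entries of $A$ up to multiples of $h$.
\item Repeat the following $Q=KN$ times.
\begin{enumerate}
\item Replace $A$ by the entrywise minimum of $A$ and a $(1+1/Q)$-approximation of its $(\min,+)$-square.
\item For each edge of weight $e$ between $(p,q)$ and $(p',q')$, in both directions, set $A[p',q']\gets\min(A[p',q'],A[p,q]+e)$.
\end{enumerate}
\item Make $A$ symmetric by taking the smaller of $A[p,q]$ and $A[q,p]$.
\end{enumerate}

\begin{claim}\label{clm:matrix}
The resulting matrix has the following properties.
\begin{enumerate}
\item $A\ge D_{w^+}$.
\item $A[\rd p,\rd q]=O(D_{w^+}(p,q)+h)$ if $p$ and $q$ lie in one factor.
\item $A[\rd{i^+},\rd{j^+}]=O(D_w(i,j)+(1+|i-j|/\lambda)h)$ for all positions $i,j$ of $w$.
\end{enumerate}
\end{claim}
\begin{proof}
Step 3(a) preserves the first property by the triangle inequality. For Step 3(b), let $u=w^+(p\dd p']$ and $u'=w^+(q\dd q']$. Then $w^+(p'\dd q']\equiv\rev u\,w^+(p\dd q]\,u'$, so $D_{w^+}(p',q')\le D_{w^+}(p,q)+\Delta(u,u')$. The second property holds after initialization, because every factor lies in a $\sigma$-window.

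For the third property, let $i<j$, and fix an optimal matching of $w(i\dd j]$. This fragment meets $\beta=O(1+(j-i)/\lambda)$ blocks. A \emph{bundle} is a non-empty set consisting of all pairs between two given distinct blocks. The pairs in a bundle are nested. The bundles form a simple outerplanar graph on the blocks, so there are at most $2\beta$ of them.

Call a fragment \emph{closed} if no pair has exactly one character in it. Starting from $(i\dd j]$, we decompose a closed fragment $(a\dd b]$ recursively. If it has no block boundary in its interior, we call it \emph{basic} and stop. Otherwise, let $t$ be the first such boundary.
\begin{itemize}
\item If no pair spans $t$, we split off the basic fragment $(a\dd t]$ and recurse on $(t\dd b]$.
\item Otherwise, let the outermost pair inside $(a\dd b]$ that spans $t$ join the characters $a'+1$ and $b'$. Let the innermost pair of its bundle join the characters $a''$ and $b''+1$. Then $(a\dd a']$ is basic, and we recurse on the closed fragments $(a''\dd b'']$ and $(b'\dd b]$. The remaining fragments $(a'\dd a'']$ and $(b''\dd b']$ form a \emph{stem}. Each of them lies in one block, and no pair leaves their union.
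\end{itemize}
Here only pairs inside $(a\dd b]$ are considered. Each step uses up a boundary or a bundle, and none is used twice. We thus partition $(i\dd j]$ into $O(\beta)$ basic fragments and stems.

If a basic fragment has $e$ unpaired characters, then the initial entry for its endpoints is $O(e+h)$. If a stem has $e$ unpaired characters, then $\Delta(w(a''\dd a'],w(b''\dd b'])\le e$. Lemma~\ref{lem:extend} then gives an admissible chain from the images of $(a'',b'')$ to the images of $(a',b')$, with $O(1)$ steps, cost $O(e+h)$, and only local skips. A link of this chain is realized by Step 3(b). A skip from $(p,q)$ to $(p',q')$ is realized by two applications of Step 3(a), using the initial entries for $(p',p)$ and $(q,q')$. Step 3(a) also joins adjacent closed fragments.

The entry for $(i^+,j^+)$ is therefore derived in $O(\beta)\le Q$ operations, from initial entries and edge weights whose sum is $O(D_w(i,j)+\beta h)$. The approximate products lose a factor of at most $(1+1/Q)^Q<3$.
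\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
We compute the two matrices, compare the probes of $x^+$ with $y^+$, and apply Lemma~\ref{lem:assemble}. Take the chain of Corollary~\ref{cor:chain} with $k=N$. Its long skips span at most $2\ell=2N\lambda$ characters in total. By Claim~\ref{clm:matrix}, its price is $O(\Delta(x,y(i\dd j])+Nh)$. As $Nh=g$, we obtain $g$-estimates.

We bound the time in units of $U(\ell,g)=N\cdot U(\lambda,h)$. The extensions take $\hO(S)$ units, and so do the $\hO(N)$ tables of Step 1. By Lemma~\ref{lem:compare} with $V=V'=\hO(N\lambda)$, the comparisons take $\hO(NP)$ units. Step 3 and Lemma~\ref{lem:assemble} take $\hO(N^2(\ell/\hat h)^\omega)$ time, which is $\hO(1)$ units by~\eqref{eq:unit}.
\end{proof}

\subsection{Solving a Batch of Instances}

\begin{lemma}\label{lem:batch}
Let $L\le\gamma^{3J^2}$, let $S\ge1$ be a power of two, and let $N=\gamma^2S$. Then $\Single(L,S)$ implies $\Batch(L/\gamma,N,\hO(\gamma))$.
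\end{lemma}

Consider $N$ patterns and $N$ texts of length at most $\ell$, where $\Lambda<\ell\le L/\gamma$, and a precision $g$. Let $\lambda=\ell/\gamma$. Assuming $\Batch(2\lambda,N,P')$ for some $P'\ge1$, we will solve the batch in $\hO(Z^2P')$ units per pair.

We treat each power of two $c\in[g,\ell]$ separately. For a given $c$, we compute upper bounds on the distances $\Delta(x,y(i\dd j])$ that are $O(c)$ whenever the distance is at most $c$. The minimum over all $c$, together with the trivial bound $2\ell$, is then a $g$-estimate.

Fix $c$, and let $h=c/\gamma$. For every text $y$, we build $y^+$ from the plain presentation and solve $\Table(y^+,h)$. For a probe $z$ of scale $s$, let $\near(z,y)$ be the minimum of $\Delta(z,u)$ over all fragments $u$ of the $s$-windows of $y^+$. Comparing $z$ with $y^+$ and taking the smallest entry gives such a fragment $u$ and a value $e(z,y)$ with
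\begin{equation}\label{eq:near}
\near(z,y)\le\Delta(z,u)\le e(z,y)\le\alpha'(\near(z,y)+h)
\end{equation}
for a constant $\alpha'$.

\paragraph*{Surrogates.}
The algorithm has rounds $t=0,1,\ldots,8J^2$. Let $\mu_t=\ell/Z^t$, so that $\mu_0=\ell$ and $\mu_{8J^2}=\lambda$. At the start of round $t$, there is a collection $\mathcal B_t$ of \emph{shared} bases, and each \emph{active} pattern $x$ has a presented string $x_t$, its \emph{surrogate}. We maintain the following invariants.
\begin{enumerate}
\item[(I1)] $\Delta(x,x_t)=O(c)$, and $x_t$ has $O(\gamma)$ segments.
\item[(I2)] Each segment of $x_t$ either has a base in $\mathcal B_t$ or is \emph{private} and serves as its own base. The private segments of $x_t$ have total length at most $\mu_t$.
\item[(I3)] The bases in $\mathcal B_t$ have total length $\hO(N\lambda)$.
\end{enumerate}
The hidden factors grow with $t$. This is harmless because the number of rounds depends only on $\epsilon$. Initially, $\mathcal B_0$ is empty, every pattern is active, and $x_0=x$ has the plain presentation with all segments private.

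\paragraph*{One round.}
Round $t$ begins by extending all bases, with each shared base extended only once. For each active pattern, we form $x_t^+$ and solve $\Table(x_t^+,h)$. A probe of $x_t^+$ is shared or private according to its base. If $t<8J^2$, we continue as follows.
\begin{enumerate}
\item \emph{Find candidates.} Select each private probe of scale $s$ independently with probability $\min(1,KZ^2s/\mu_t)$. Compare the selected probes with $y^+$ for all texts $y$. For each selected probe $z$ of $x_t^+$, the $\gamma K$ texts with the smallest values $e(z,y)$ are \emph{candidates} for $x$. For every candidate $y$, solve $\Match(x,y,c)$ using $\Single(L,S)$.

\item \emph{Find replacements.} Draw $N/\gamma$ \emph{reference} texts uniformly and independently. Compare all private probes with $y^+$ for all reference texts $y$. For a private probe $z$, let $e_z$ be the smallest resulting value, and let $u_z$ be the corresponding fragment.

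\item \emph{Rewrite.} For each active pattern, build a directed graph on the $h$-grid of $x_t^+$ whose edges carry strings. Each table entry $e$ gives an edge of weight $e+h$ that carries $\varnothing$. Each probe $z$ of scale $s$ gives the following edges between its rounded endpoints:
\begin{itemize}
\item if $z$ is shared, an edge of weight $h$ that carries $z$;
\item if $z$ is private, a \emph{replacing} edge of weight $e_z+h$ that carries $u_z$, and a \emph{retaining} edge of weight $cZ^2s/\mu_t+h$ that carries $z$.
\end{itemize}
Find a shortest path from the first grid position to the last. If its weight exceeds $C_tc$, where $C_t$ is a constant fixed in Claim~\ref{clm:progress}, then $x$ becomes inactive. Otherwise, $x_{t+1}$ is the concatenation of the strings carried by the path.
\end{enumerate}

To obtain $\mathcal B_{t+1}$, we cut the strings $B^+$ for $B\in\mathcal B_t$, and the strings $y^+$ for reference texts $y$, into blocks of length $\lambda$. A shared probe or a fragment $u_z$ on the path splits into at most three segments with these bases. Each retained probe becomes a private segment.

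In the last round, we instead compare all private and shared probes with $y^+$ for all texts $y$. The probes of a shared base are compared only once. For every active pattern $x$ and every text $y$, we apply Lemma~\ref{lem:assemble} to $(x_t^+,y^+)$, using the two symmetrized tables as the matrices. To its answers we add the bound on $\Delta(x,x_t)$ from (I1).

\subsection{Correctness}

\begin{claim}
Each round preserves the invariants.
\end{claim}
\begin{proof}
The path has weight at most $C_tc$, and every edge has weight at least $h$. So the path has $O(\gamma)$ edges. The product of the fragments spanned by its edges is within distance $h$ of $x_t^+\equiv x_t$. The distance between each such fragment and the string carried by its edge is at most twice the weight of the edge. Hence $\Delta(x_t,x_{t+1})=O(c)$, which gives (I1).

The retained probes have total scale at most $C_t\mu_t/Z^2\le\mu_{t+1}$, which gives (I2). Finally, the extensions of the shared bases have total length $\hO(N\lambda)$, and the extended reference texts have total length $\hO(N\ell/\gamma)=\hO(N\lambda)$. This gives (I3).
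\end{proof}

\begin{claim}\label{clm:progress}
Suppose that $\Delta(x,y(i\dd j])\le c$ for some $i,j$, and that $x$ is active at the start of round $t<8J^2$. If $C_t$ is a sufficiently large constant, then $y$ becomes a candidate for $x$ in this round or $x$ stays active.
\end{claim}
\begin{proof}
By (I1) and Corollary~\ref{cor:chain}, there is an admissible chain in $(x_t^+,y^+)$ from $(0,i^+)$ to $(|x_t^+|,j^+)$ with $O(\gamma)$ steps and cost $O(c)$. Fix this chain before the random choices in Steps 1 and 2. Call a private probe $z$ \emph{rare} if fewer than $\gamma K$ of the $N$ texts $y'$ satisfy
\[\near(z,y')\le\alpha'(\near(z,y)+h),\]
and \emph{common} otherwise.

Suppose first that the set of rare probes used by the chain has volume at least $\mu_t/Z^2$. Except with probability $e^{-K}$, Step 1 selects one of them, say $z$. By~\eqref{eq:near}, every text $y'$ with $e(z,y')\le e(z,y)$ satisfies the displayed inequality. There are fewer than $\gamma K$ such texts, so $y$ is a candidate.

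Suppose now that this volume is less than $\mu_t/Z^2$. For each common probe $z$, except with probability $e^{-K}$, some reference text satisfies the displayed inequality. Then $e_z=O(\near(z,y)+h)$ by~\eqref{eq:near}. Moreover, $\near(z,y)$ is at most the cost of any link of the chain that uses $z$.

Project the chain onto its first coordinate and round it to the grid. This gives a walk in the graph of Step 3, in which we take replacing edges for common probes and retaining edges for rare probes. Remove cycles, so that no edge is repeated. The terms $cZ^2s/\mu_t$ of the retaining edges sum to less than $c$. The rest of the weight is $O(c+\gamma h)=O(c)$. We choose $C_t$ so that the total is at most $C_tc$. Then $x$ stays active.
\end{proof}

All values reported by the algorithm are upper bounds, by Lemma~\ref{lem:assemble} and the triangle inequality. Suppose that $\Delta(x,y(i\dd j])\le c$. If $y$ ever becomes a candidate for $x$, then Step 1 reports a value that is $O(c)$. Otherwise, Claim~\ref{clm:progress} shows that $x$ is active in the last round. The chain of Corollary~\ref{cor:chain} then has price $O(c+\gamma h)=O(c)$, so Lemma~\ref{lem:assemble} reports a value that is $O(c)$.

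\subsection{Running Time Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
There are $O(\log n)$ values of $c$ and $O(1)$ rounds. We bound the cost of one round in units of $U(\ell,c)=\gamma\cdot U(\lambda,h)$, which is at most $U(\ell,g)$.

\emph{Comparisons.} The private probes of one surrogate have volume $\hO(\mu_t)$. By the Chernoff bound, Step 1 selects $\hO(Z^2)$ of them. We apply Lemma~\ref{lem:compare} with the following parameters.
\begin{center}
\begin{tabular}{lll}
 & $V$ & $V'$\\\hline
Step 1 & $\hO(Z^2N\lambda)$ & $\hO(N\gamma\lambda)$\\
Step 2 & $\hO(N\gamma\lambda)$ & $\hO(N\lambda)$\\
Last round & $\hO(N\lambda)$ & $\hO(N\gamma\lambda)$
\end{tabular}
\end{center}
The last row uses (I2), (I3), and $\mu_{8J^2}=\lambda$. In each case, $VV'/\lambda^2=\hO(Z^2N^2\gamma)$, so the comparisons take $\hO(Z^2N^2P')$ units.

\emph{Single instances.} The bases that we extend have total length $\hO(N\ell)$, so the extensions take $\hO(NS)$ units. We solve $\Table$ with precision $h$ on $O(N)$ strings of length $\hO(\ell)\le L$. Each of these calls takes $\hO(\gamma^{\omega-1}S)$ units. Each pattern has $\hO(Z^2\gamma)$ candidates, and each candidate takes $O(S)$ units. As $Z^2\le\gamma$ and $\omega\le3$, the total is $\hO(N\gamma^2S)=\hO(N^2)$ units.

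\emph{Graphs.} Each shortest-path computation and each application of Lemma~\ref{lem:assemble} takes $\hO((\ell/\hat h)^2)$ time, which is $\hO(1)$ units by~\eqref{eq:unit}. Filling the output table of a pair takes time $\hO(1)\cdot U(\ell,g)$.

Thus, the batch takes $\hO(Z^2P')$ units per pair. Each level of this recursion divides the length by at least $\gamma/2$, so the base case is reached within $4J^2$ levels. The overall cost is $\hO(Z^{8J^2})=\hO(\gamma)$ units per pair.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:additive}}

Let $S_j=\gamma^{4j}$ and $L_j=\Lambda\gamma^{2j(j-1)}$. We show by induction that $\Single(L_j,S_j)$ holds for all $j\in[0\dd J]$. For $j=0$, this is the base case.

Suppose that it holds for some $j<J$, and let $N=\gamma^{4j+2}\le\Lambda$. Since $L_j\le\gamma^{3J^2}$, Lemma~\ref{lem:batch} gives $\Batch(L_j/\gamma,N,\hO(\gamma))$. We now apply Lemma~\ref{lem:single} with $L=L_j/\gamma$. It solves single instances of length up to $L_jN/\gamma^2=L_{j+1}$ in $\hO(\gamma^{4j+3})\le S_{j+1}$ units. This completes the induction.

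The combined recursion has depth $O(J^3)$. At each level, the constant in the estimates is determined by the constants of the recursive calls, together with $\epsilon$ and $\kappa$. Since $\kappa$ depends only on $\epsilon$, so does the final constant $\alpha$.

We have $L_J=\gamma^{2J^2+2J}\ge2n$. Hence $\Single(L_J,S_J)$ solves $\Table(x,g)$, and in particular estimates $D_x(0,n)=\fold(x)$, in time
\[O(S_J\Lambda^5\cdot n^\omega/g^{\omega-1})=O(\gamma^{24J}\cdot n^\omega/g^{\omega-1})=O(n^{\omega+\epsilon}/g^{\omega-1}).\]
By a union bound, all the random events used in the analysis hold with probability $1-n^{O(1)}e^{-\Omega(K)}$. We abort the algorithm if it exceeds its time bound. \qed

\end{document}
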